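# The Optimal Constant for $k$-Submodular Maximization under Many Matroids and Knapsacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximization of a nonnegative $k$-submodular function subject to $b$ matroids and a fixed number of knapsacks. Huang, Wang and Zhou obtained the ratios $0.3/b$ for monotone objectives and $0.2/b$ for non-monotone objectives with $k\ge2$. We obtain $(4-o(1))/b$ in both cases as $b\to\infty$, uniformly in $k$ and in the number of knapsacks. The constant $4$ is best possible unless NP = RP. For every fixed $b$, we also obtain $1/(b+1)-\varepsilon$ in the monotone case and more than $1/(b+2)$ in the non-monotone case.

## 1 Introduction

Placing sensors of $k$ types, seeding $k$ topics in a social network and dividing features among $k$ models all require choosing some elements and giving each one a label. Quotas on the chosen elements are modeled by matroids, and budgets by knapsacks. An application may impose many of these at once.

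A *labeling* is a vector $s\in\{0,\dots,k\}^n$, where $0$ means "not chosen". A function $f\ge0$ on labelings is *$k$-submodular* if
$$f(s)+f(t)\ge f(s\sqcap t)+f(s\sqcup t)\qquad\text{for all }s,t.$$
Here $s\sqcap t$ keeps the labels on which $s$ and $t$ agree. The labeling $s\sqcup t$ keeps every nonzero label of $s$ or $t$, except that it is $0$ where they have different nonzero labels. The function is *monotone* if labeling further elements never decreases it.

Huang, Wang and Zhou [1] optimize a multilinear extension of $f$ and round the result. Their monotone ratio $1/2-\varepsilon$, for one matroid or for $O(1)$ knapsacks, is tight as $k\to\infty$. The remaining case of their main theorems combines $b$ matroids with $O(1)$ knapsacks. There they lose a constant factor in each of the two stages, and the combinatorial algorithms in Table 1 do not go beyond $1/b$. We determine the right constant for this case.

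| $b$ matroids, $d=O(1)$ knapsacks | Monotone | Non-monotone, $k\ge2$ |
|---|---|---|
| Huang, Wang and Zhou [1] | $0.3/b$ | $0.2/b$ |
| Yu et al. [2], $d=1$ | $\frac{1-e^{-(b+2)}}{b+2}$ | $\frac{1-e^{-(b+3)}}{b+3}$ |
| Zhang et al., as quoted in [3] | $\frac1{b+2+7d/4}$ | $\frac1{b+3+7d/4}$ |
| **This paper, every $b$** | $\frac1{b+1}$ | $\frac{2}{b+1+\sqrt{b^2+6b+1}}$ |
| **This paper, $b\to\infty$** | $(4-o(1))/b$ | $(4-o(1))/b$ |
| Hardness, from [4] | $(4+o(1))/b$ | $(4+o(1))/b$ |

*Table 1: Approximation ratios, with arbitrarily small losses omitted.*

### 1.1 Our contributions

**Theorem 1.1 (Informal, see Theorems 3.1 and B.1).** *Suppose that $f$ is monotone or $k\ge2$. Under $b$ matroids and $O(1)$ knapsacks, there is a randomized polynomial-time $(4-o(1))/b$-approximation. Unless NP = RP, the constant $4$ cannot be increased for any $k$.*

To first order, therefore, labels, non-monotonicity and knapsacks cost nothing: the problem has the same threshold as unweighted $b$-dimensional matching. The $o(1)$ term decays very slowly, so we treat small $b$ separately.

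**Theorem 1.2 (Informal, see Theorem 4.1).** *For every fixed $b\ge1$ and $O(1)$ knapsacks, there is a $(1/(b+1)-\varepsilon)$-approximation for monotone $f$. For non-monotone $f$ with $k\ge2$, there is a $(2/(b+1+\sqrt{b^2+6b+1})-\varepsilon)$-approximation.*

### 1.2 Technical overview

**Where the constant comes from.** Suppose first that weights are equal and conflicts form a graph with adjacency matrix $A$. A fractional solution of value $\Theta$ gives a vector $y$ whose potential $2\sum_v y_v-y^\top Ay$ is about $\Theta/b$. At a local maximum, deleting a vertex set costs only the weight of the edges inside it. Selecting $v$ thus costs the edges inside its neighborhood $N(v)$, which has mass at most $1$.

We select many neighbors of one vertex $a$ together, so that edges meeting $N(a)$ are paid for only once. If $u\in N(v)$ has mass $c$ of neighbors in $N(v)$, then a random $a\in N(v)$ misses $u$ with probability at most $1-c$. The average cost of a selection is therefore at most $\max_c c(1-c)=1/4$.

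**Challenges.** The neighbors selected together must be compatible and must have a large joint gain. If no such group exists, we output a linear function that is large on the fractional solution and small on the optimum. Online gradient descent then corrects the fractional solution.

Matroid conflicts are also not pairwise. We use parallel classes modulo a low-rank flat, and restart a bounded number of times until these classes are stable. Finally, our own selections could make the optimum look incompatible with itself. We prevent this by drawing each group at random from a large, nearly independent batch.

**Labels and knapsacks.** Each group has bounded size and is labeled optimally. This limits the damage to the optimum's marginals to twice our gain. All knapsacks together are replaced by one additional partition matroid.

### 1.3 Other related works

For non-monotone objectives, the ratio $1/3$ of [1] has been raised to $0.48$ for one matroid [5] and to $1/2-\varepsilon$ for $O(1)$ knapsacks [6]; see also [3, 7]. For $b$ matroids and $k=1$, Feldman and Ward [8] beat the greedy algorithm by a constant factor, and Singer and Thiery [9] reached $(2-o(1))/b$ for monotone objectives. These results do not directly cover $k\ge2$, because a $k$-submodular function need not extend to a nonnegative submodular function on element–label pairs [10].

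The closest work concerns linear objectives. Hu et al. [4] obtain the constant $4$ for weighted set packing and claw-free graphs, and prove the hardness result that we use. The preprint [11] treats weighted matroid intersection as well. We claim no novelty for linear objectives. Our algorithmic proof is self-contained, but we have not compared it with the proofs in [4, 11], and it may share ideas with them.

Our potential is a regularized Motzkin–Straus form [12], and its use resembles Shearer's deletion argument [13]. Groups with a common neighbor and squared weights go back to Berman [14]. Comparison with a hybrid labeling is standard [15]. Section 4 combines residual random greedy [16] with the mixing of the two best labels used in [1, 3].

## 2 Preliminaries

We are given a value oracle for $f$, independence oracles for matroids $\mathcal M_1,\dots,\mathcal M_b$ on $[n]$, and $d$ knapsacks with costs $c_j(e)\ge0$. A labeling is feasible if its support is independent in every matroid and fits every knapsack. Let $\mathrm{OPT}$ be the best feasible value. Throughout, **$f$ is monotone or $k\ge2$**.

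Write $s|_A$ for the restriction of $s$ to $A$, and $s+t$ for the union of labelings with disjoint supports. The definition of $k$-submodularity immediately gives two facts.

* **(F1)** If $s'$ extends $s$ and is disjoint from $t$, then $f(s+t)-f(s)\ge f(s'+t)-f(s')$.
* **(F2)** If $t,\bar t$ have the same support, disjoint from that of $s$, and differ on all of it, then $f(s+t)+f(s+\bar t)\ge2f(s)$.

For a matroid with rank $r_i$ and closure $\mathrm{cl}_i$, put
$$r_i(A\mid F)=r_i(A\cup F)-r_i(F),\qquad \nu_i(A\mid F)=|A|-r_i(A\mid F).$$
The nullity $\nu_i$ is nondecreasing in both arguments. We call $A$ *independent modulo $F$* if $\nu_i(A\mid F)=0$. We use the standard polynomial-time algorithms for submodular minimization and for optimization over intersections of matroid polytopes [17].

The next two lemmas are proved in Appendix A. The first follows Kulik, Shachnai and Tamir [18]. The second extends a lemma of Gupta, Nagarajan and Ravi [19]; a version for several knapsacks also appears in [20, Lemma 36].

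**Lemma 2.1 (Reduced instances).** *For fixed $\xi\in(0,1/4]$, one can list polynomially many instances of the same problem, each with budgets $1$ and costs at most $\xi$, whose feasible solutions yield feasible solutions of the original instance with the same value. Monotonicity is preserved. One of them has a feasible solution of value at least $(1-5d\xi)\mathrm{OPT}$ that uses at most $1-\xi$ of each budget.*

**Lemma 2.2 (Knapsacks as one matroid).** *For fixed $d$ and $\xi$, and knapsacks with budgets $1$ and costs at most $1$, one can list polynomially many partition matroids whose independent sets fit all knapsacks. Every set that uses at most $1-\xi$ of each budget is independent in one of them.*

## 3 Results for many matroids

**Theorem 3.1 (Main theorem I).** *For every $\varepsilon>0$ there is $b_0(\varepsilon)$ with the following property. For every fixed $d$, a randomized algorithm returns, for all $b\ge b_0(\varepsilon)$ and with probability at least $1-\eta$, a feasible labeling of value at least*
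$$\frac{4-\varepsilon}{b}\,\mathrm{OPT}.$$
*Its running time and number of oracle calls are polynomial in the input size, $k$, $b$ and $\log(1/\eta)$.*

Until the last paragraph of this section there are no knapsacks. We take $1/\varepsilon\ge100$ to be an integer and rescale $\varepsilon$ at the end. Fix an optimal labeling $o$ with support $O$.

### 3.1 Labeling by blocks

A *state* is a pair $(U,s)$, where $U$ is independent in all matroids and $\mathrm{supp}(s)\subseteq U$. For $C\subseteq[n]\setminus U$, let
$$\mathrm{gain}(C)=\max\{f(s+t)-f(s):\mathrm{supp}(t)\subseteq C\}.$$
To *add the block* $C$ is to pass to $(U\cup C,s+t)$ for a maximizer $t$.

For $e\in O\setminus U$, let $w_e$ be the marginal gain of giving $e$ the label $o_e$ at $s+o|_{\{e'\in O\setminus U:\,e'<e\}}$. These *weights* depend on the state.

**Lemma 3.2 (Properties of the weights).**

(a) *If $C\subseteq O\setminus U$, then $\mathrm{gain}(C)\ge\sum_{e\in C}w_e$.*

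(b) *If adding any block $C$ changes the weights from $w$ to $w'$, then $\sum_{e\in O\setminus(U\cup C)}(w_e-w'_e)^+\le2\,\mathrm{gain}(C)$.*

*Proof.* Part (a) follows from (F1). For (b), let $o'=o|_{O\setminus(U\cup C)}$, and let $\hat w_e$ be the marginals obtained by adding $o'$ to $s$ in order. By (F1), $\hat w_e\ge\max(w_e,w'_e)$. So the sum is at most
$$\sum_e(\hat w_e-w'_e)=\mathrm{gain}(C)+f(s+o')-f(s+o'+t).$$
If $f$ is monotone, the last difference is nonpositive. Otherwise choose $\bar t$ as in (F2). The difference is then at most
$$f(s+o'+\bar t)-f(s+o')\le f(s+\bar t)-f(s)\le\mathrm{gain}(C).\qquad\square$$

### 3.2 Our algorithm

The main step handles weights that lie within a bounded ratio of each other.

**Lemma 3.3 (One window of weights).** *Fix $\varepsilon$ and an integer $W\ge1$, and let $b$ be sufficiently large. There is a randomized polynomial-time procedure whose input is a state $(U_0,s_0)$, a number $\lambda>0$ and an integer $1\le\Theta\le nW^2$. It either gives up, or adds blocks $C$, each of gain at least $\lambda|C|$, with total gain at least $(4-100\varepsilon)\lambda\Theta/b$.*

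*It succeeds with probability at least $1/2$ if there are a set $O'\subseteq O\setminus U_0$ and integers $\sigma_e\in[W]$ such that $U_0\cup O'$ is independent in all matroids and, for the weights at $(U_0,s_0)$,*
$$\lambda\sigma_e^2\le(1-\varepsilon)w_e\quad(e\in O'),\qquad\sum_{e\in O'}\sigma_e^2=\Theta.\tag{1}$$

If $\Theta<b/4$, one addable element of gain at least $\lambda$ suffices, and (1) provides one. So assume $\Theta\ge b/4$. Set
$$\Lambda=\lceil e^{2W/\varepsilon}\rceil,\quad\delta=\frac{\varepsilon}{4W\Lambda},\quad\rho=\frac{\varepsilon}{8W^2},\quad T=\frac{4\rho^{-2/\rho}}{\delta},\quad\gamma=\frac{\varepsilon\delta}{\Lambda},\quad m=\lceil\Theta b^{-0.2}\rceil.$$
In this subsection and the next, $O(\cdot)$ hides only dependence on $\varepsilon$ and $W$.

**Items.** Let $V=([n]\setminus U_0)\times[W]$. An *item* $v=(e,\sigma)$ has $\sigma_v=\sigma$ and $\theta_v=\sigma^2$. Regard each $\mathcal M_i$ as a matroid on $V$ by contracting $U_0$ and replacing every element with $W$ parallel copies. The gain of a set of items is that of its underlying elements. Under (1), the set $O^*=\{(e,\sigma_e):e\in O'\}$ is independent in all matroids and $|O^*|\le\theta(O^*)=\Theta$.

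Algorithm 1 below receives a vector $x$ that lies in all $b$ matroid polytopes, has entries divisible by $1/|V|$, and satisfies $(1-\varepsilon)\Theta\le\theta\cdot x\le\Theta$. It runs in *phases*, each of which builds a set $S$ of items from scratch.

**The conflict graph.** For each $i$ we keep a flat $Z_i\supseteq S$, which only grows, even across phases. Let $K_i(v)=\mathrm{cl}_i(Z_i+v)\setminus Z_i$. This is the parallel class of $v$ modulo $Z_i$, and it is empty if $v\in Z_i$. Let $K_i^0(v)$ be its value at the start of the current phase. Define
$$N(v)=\bigcup_iK_i^0(v),\qquad\mathrm{drift}(v)=\sum_i x\big(K_i(v)\setminus K_i^0(v)\big).$$
The relation $u\in N(v)$ is symmetric. Call $v$ *stable* if $\mathrm{drift}(v)\le\delta b$. For a set $C$ of items, put
$$D(C)=\bigcup_{v\in C}N(v),\qquad D^+(C)=D(C)\cup\bigcup_i\big(\mathrm{cl}_i(Z_i\cup C)\setminus Z_i\big).$$

**The potential.** Each item has an integer $z_v\ge0$. Put $y_v=z_vx_v/b$ and $\Omega=\{v:y_v>0\}$. With $H_z=\sum_{j=1}^z1/j$, define
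$$q(D)=\sum_{u\in D}y_u\,y(N(u)\cap D),\qquad\Phi=\sum_vy_v(2\sigma_v-\varepsilon H_{z_v})-q(V).$$
To *kill* $v$ is to fix $z_v=0$ for the rest of the phase.

**Batches.** A nonempty set $C$ of at most $T$ items is *eligible* after $C_1,\dots,C_h$ if:

* **(B1)** $C$ is independent modulo $S$ in every matroid, and $\mathrm{gain}(C)\ge\lambda\theta(C)$;
* **(B2)** $\sum_i\nu_i(C\mid Z_i\cup C_1\cup\dots\cup C_h)\le b^{0.9}$;
* **(B3)** killing $D^+(C)$ would decrease $\Phi$ by at most $(\frac14+5\varepsilon)\theta(C)$.

Eligible sets are found by exhaustive search.

**The loss vector.** Put $\mathrm{cost}(v,a)=\sum_{u\in N(v)\setminus N(a)}y_u\,y(N(u)\cap N(v))$, and
$$Q_0=\{v\in\Omega\text{ stable}:y(N(v))\le\sigma_v/2\},$$
$$Q_a=\{v\in\Omega\cap N(a)\text{ stable}:\mathrm{cost}(v,a)\le(\tfrac14+\varepsilon)\theta_v\}\qquad(a\in\Omega).$$
For $a\in V\setminus\Omega$, let $Q_a=\emptyset$. Define
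$$\ell_v=\mathbf 1[v\in Q_0]+\frac1b\sum_{a\in V}x_a\mathbf 1[v\in Q_a].$$

**Algorithm 1 (Rounding $x$).** Initially $Z_i=\mathrm{cl}_i(\emptyset)$.

1. Start a phase. Reset the state to $(U_0,s_0)$, set $S=\emptyset$, revive all items with $z_v=\sigma_v$, and record the classes $K_i^0$.
2. If the total gain of this phase is at least $(4-100\varepsilon)\lambda\Theta/b$, **succeed**. Otherwise, if $\sum_vx_v\,\mathrm{drift}(v)>\delta^2b\Theta$, go to Step 1.
3. While changing $z_v\ge0$ by $\pm1$ for some unkilled item increases $\Phi$, make that change.
4. Build a batch $C_1,\dots,C_m$ by repeatedly appending an eligible set. If none exists before the batch is complete, **fail** and return $\ell$.
5. Draw $C$ uniformly from the batch. Kill $D^+(C)$, add the elements of $C$ as a block, and set $S\leftarrow S\cup C$.
6. Kill $\bigcup_i\mathrm{cl}_i(S)$. Replace each $Z_i$ by a flat maximizing $x(Z)-(1+\varepsilon)r_i(Z)$ over $Z\supseteq Z_i\cup C$. Go to Step 2.

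By (B1), until the algorithm succeeds we have $|S|\le\theta(S)<4\Theta/b$. Each phase therefore adds at most $4\Theta/b+1\le8\Theta/b$ blocks.

### 3.3 Performance analysis of Algorithm 1

The choice of $Z_i$ guarantees that, at every visit to Step 2,
$$x(F\setminus Z_i)\le(1+\varepsilon)\,r_i(F\mid Z_i)\quad\text{for all }F.\tag{2}$$
In particular, $x(K_i(v))\le1+\varepsilon$ and $x(N(v))\le(1+\varepsilon)b$. Hence $0\le\ell_v\le3$.

**Lemma 3.4 (The flats).** *There are $O(1)$ phases, and always $r_i(Z_i)=O(\Theta/b)$. The items newly killed in Step 6 during one phase have total $x$-mass $O(\Theta b^{-0.1})$.*

*Proof.* Fix $v$ and $i$. The class $K_i(v)$ grows until $v$ enters $Z_i$, and is empty afterwards. So its contributions to the drift at the ends of all phases total at most $2$. Since $x(V)\le\Theta$, there are at most $2/\delta^2$ restarts.

The quantity $(1+\varepsilon)r_i(Z_i)-x(Z_i)$ starts at $0$ and grows by at most $2|C|$ per block. It is at least $\varepsilon r_i(Z_i)$, which proves the rank bound.

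Now fix a phase and a matroid, and drop the index $i$. Let $E$ be the union of the sets $\mathrm{cl}(Z\cup C)\setminus Z$ over the blocks added so far in this phase. Let $\bar\nu$ be the sum of the corresponding values $\nu(C\mid Z)$. We claim that
$$x(F)\le2(T+1)\big(r(F\mid S)+\bar\nu\big)\quad\text{for all }F\subseteq Z\setminus E.\tag{3}$$
This holds when $S=\emptyset$. Suppose adding $C$ changes $Z,E$ to $Z',E'$. Split $F\subseteq Z'\setminus E'$ into $F_1=F\cap Z$ and $F_2=F\setminus Z$. Since $S\cup F_1\subseteq Z$, submodularity gives
$$r(F\mid S\cup C)\ge r(F_1\mid S\cup C)+r(F_2\mid Z\cup C)\ge r(F_1\mid S)-\nu(C\mid Z)+r(F_2\mid Z\cup C).$$
The set $F_2$ avoids $\mathrm{cl}(Z\cup C)$. So either it is empty or $r(F_2\mid Z\cup C)\ge1$, and (2) yields
$$x(F_2)\le2\big(r(F_2\mid Z\cup C)+T\big)\le2(T+1)\,r(F_2\mid Z\cup C)$$
in the latter case. Together with (3) for $F_1$, this proves the claim.

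An item newly killed in Step 6 by this matroid is outside $E$. It lies in the updated $Z$, so it never joins $E$. These items have rank $0$ modulo $S$, so (3) bounds their mass by $2(T+1)\bar\nu$. By (B2), the values $\bar\nu$ sum over all matroids to at most $b^{0.9}\cdot8\Theta/b$. $\square$

**Lemma 3.5 (The potential).** *Always $z_v\le\Lambda$, and killing a set of $x$-mass $\mu$ decreases $\Phi$ by at most $2W\Lambda\mu/b$. Step 3 takes polynomial time. After it:*

(a) *$y(N(v))\le\sigma_v$ for every $v\in\Omega$;*

(b) *killing any set $D$ decreases $\Phi$ by at most $2\varepsilon y(D)+q(D)$;*

(c) *$x(\Omega)\ge2\delta\Theta$.*

*Proof.* Let $\omega=x_v/b$, which is at most $\varepsilon$, and let $\chi=\mathbf 1[v\in N(v)]$. Raising and lowering $z_v$ change $\Phi$, respectively, by
$$\omega\big[2\sigma_v-\varepsilon(H_{z_v}+1)-2y(N(v))-\omega\chi\big],$$
$$\omega\big[-2\sigma_v+\varepsilon(H_{z_v-1}+1)+2y(N(v))-\omega\chi\big].$$
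A raise helps only if $\ln(z_v+1)\le H_{z_v}<2W/\varepsilon$, so $z_v\le\Lambda$ throughout. Killing $D$ loses at most $2Wy(D)\le2W\Lambda x(D)/b$. The potential is polynomially bounded and is an integer multiple of $\varepsilon/(\Lambda!\,b^2|V|^2)$, which bounds the time of Step 3.

After Step 3, both displayed expressions are nonpositive for $v\in\Omega$. The second gives (a). The first gives $2\sigma_v-\varepsilon H_{z_v}-2y(N(v))\le2\varepsilon$. Part (b) follows, because killing $D$ loses exactly
$$\sum_{v\in D}y_v\big(2\sigma_v-\varepsilon H_{z_v}-2y(N(v))\big)+q(D).$$

At the start of a phase, $2\sigma_u\sigma_v\le\theta_u+\theta_v$ gives $q(V)\le(1+\varepsilon)\theta\cdot x/b$. Since $H_\sigma\le\sigma$, initially
$$\Phi\ge(1-2\varepsilon)\theta\cdot x/b\ge(1-3\varepsilon)\Theta/b.$$
Step 5 loses at most $(\frac14+5\varepsilon)(4-100\varepsilon)\Theta/b\le(1-5\varepsilon)\Theta/b$ in total. By Lemma 3.4, Step 6 loses at most $\varepsilon\Theta/b$ for large $b$. Hence
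$$\varepsilon\Theta/b\le\Phi\le2W\Lambda\,x(\Omega)/b,$$
which is (c). $\square$

**Lemma 3.6 (Failure is costly for $x$).** *If Algorithm 1 fails, then $\ell\cdot x\ge\gamma\Theta$.*

*Proof.* By the test in Step 2, the unstable items have $x$-mass at most $\delta\Theta$. So the stable items of $\Omega$ have mass at least $\delta\Theta$. It suffices to show that each such item $v$ has $\ell_v\ge\varepsilon/\Lambda$.

This is clear if $v\in Q_0$. Otherwise let $Y=y(N(v))\in(\sigma_v/2,\sigma_v]$, and put $c_u=y(N(u)\cap N(v))$. Exchanging the order of summation,
$$\sum_{a\in N(v)}y_a\,\mathrm{cost}(v,a)=\sum_{u\in N(v)}y_u\,c_u(Y-c_u)\le Y\cdot\frac{\theta_v}4.$$
By Markov's inequality, the items $a$ with $v\in Q_a$ have $y$-mass at least $Y\cdot4\varepsilon/(1+4\varepsilon)\ge\varepsilon$. Their $x$-mass is thus at least $\varepsilon b/\Lambda$. $\square$

**Lemma 3.7 (Cheap blocks).** *During Step 4, every singleton in $Q_0$ satisfies (B3). If $a\in\Omega$, $J\subseteq Q_a$, $|J|=T$ and $\sum_i\nu_i(J\mid Z_i)\le b^{0.9}$, then some nonempty $C\subseteq J$ satisfies (B3).*

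*Proof.* For $v\in Q_0$, Lemma 3.5 bounds the loss on $N(v)$ by $2\varepsilon\theta_v+\theta_v/4$. The rest of $D^+(\{v\})$ has $x$-mass at most $\delta b$ and costs at most $\varepsilon/2$.

Now consider $J$. Put $\varphi(u)=|N(u)\cap J|/T$. By Lemma 3.5(a), $\sum_uy_u\varphi(u)\le W$. Hence for some integer $0\le h<1/\rho$, the items with $\rho^{2h+2}<\varphi(u)\le\rho^{2h}$ contribute at most $\rho W$ to this sum. Call them *medium*. Call the items with larger $\varphi$ *high*, and those with smaller $\varphi$ *low*.

Let $t=\rho^{-2h-1}$, so that $1/\rho\le t\le\delta T/4$. Let $C$ be a uniformly random $t$-subset of $J$, and write $D=D(C)$.

*The loss on $D$.* Let $D_1$ consist of the items of $D$ that are high, medium or in $N(a)$, and let $D_2=D\setminus D_1$. We have three bounds:

* the high items have $y$-mass at most $W\rho t$;
* $y(N(a))\le W\le W\rho t$;
* the medium items of $D$ have expected $y$-mass at most $W\rho t$, since $\Pr[u\in D]\le t\varphi(u)$.

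By Lemma 3.5(a), $q(D)\le2Wy(D_1)+q(D_2)$, and the first term has expectation at most $6W^2\rho t$.

In $q(D_2)$, the pairs lying in a common $N(v)$ with $v\in C$ contribute at most $\sum_{v\in C}\mathrm{cost}(v,a)$. The other pairs come from two distinct members of $C$. Since low items have $\varphi\le\rho/t$, these pairs contribute in expectation at most
$$t^2\sum_uy_u\varphi(u)\sum_{u'\in N(u)\text{ low}}y_{u'}\varphi(u')\le W^2\rho t.$$
Also $y(D)\le\theta(C)$ and $7W^2\rho\le\varepsilon$. By Lemma 3.5(b), the expected loss on $D$ is at most $(\frac14+3\varepsilon)\mathbb E\,\theta(C)+\varepsilon t$.

*The loss on $D^+(C)\setminus D$.* By stability, the sets $K_i(v)\setminus K_i^0(v)$ with $v\in C$ have total $x$-mass at most $\delta bt$. It remains to count, for each $i$, the items of $\mathrm{cl}_i(Z_i\cup C)\setminus Z_i$ that lie in no $K_i(v)$ with $v\in C$.

Suppose $\nu_i(J\mid Z_i)=0$. Each item of $\mathrm{cl}_i(Z_i\cup J)\setminus Z_i$ is spanned modulo $Z_i$ by a unique minimal subset of $J$. The item counts only if this subset has size at least two and lies in $C$, which has probability at most $t^2/T^2$. By (2), the expected mass is at most $2T\cdot t^2/T^2\le\delta t/2$.

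Each of the at most $b^{0.9}$ other matroids contributes at most $2t$, again by (2). For large $b$, the expected total mass is therefore at most $2\delta bt$. Killing it costs at most $4W\Lambda\delta t=\varepsilon t$.

Since $t\le\theta(C)$, the expected total loss is at most $(\frac14+5\varepsilon)\mathbb E\,\theta(C)$. Some outcome $C$ thus satisfies (B3). $\square$

**Lemma 3.8 (Failure is cheap for the optimum).** *Assume the hypothesis of Lemma 3.3, and set $\ell=0$ when Algorithm 1 succeeds. Then $\mathbb E\,\ell(O^*)=O(\Theta b^{-0.05})$.*

*Proof.* We first record the purpose of the batch. For any set $F$,
$$\sum_hr_i(C_h\mid F)\ge r_i\Big(\bigcup_hC_h\Bigm|Z_i\Big)-|F|=\sum_hr_i(C_h\mid Z_i\cup C_1\cup\dots\cup C_{h-1})-|F|.$$
So by (B2), for any sets $F_i$ determined before the draw in Step 5,
$$\mathbb E\sum_i\nu_i(C\mid F_i)\le b^{0.9}+\frac1m\sum_i|F_i|.\tag{4}$$

There are $O(1)$ phases. It therefore suffices to condition on the start of one phase and bound the contribution of a failure in that phase.

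*Groups.* For every $a\in V$, split $O^*\cap N(a)$ into as few *groups* of size at most $b$ as possible. Give each of these groups the weight $x_a$. The groups containing an item $v\in O^*$ have total weight $x(N(v))\le2b$. All groups together have weight at most $x(V)+2|O^*|\le3\Theta$.

*Exchanges.* For each $i$ we maintain a growing set $X_i\subseteq O^*$, with $|X_i|\le|S|$, such that $O^*\setminus X_i$ is independent modulo $S$ in $\mathcal M_i$.

Call a group $G$ *$i$-full* if $|G\cap X_i|\ge\sqrt b$. The $i$-full groups have total weight at most $2b|S|/\sqrt b\le8\Theta/\sqrt b$. Let $Y_i$ consist of the items that lie in $i$-full groups of total weight at least $b^{0.9}$. Since groups have size at most $b$, we get $|Y_i|\le8\Theta b^{-0.4}$.

When $C$ is added, choose a maximal subset of $O^*\setminus X_i$ that is independent modulo $S\cup C$, taking items of $Y_i$ first. Move the rejected items into $X_i$. At most $|C|$ items move, and at most $\nu_i(C\mid S\cup Y_i)$ of them belong to $Y_i$. Call the latter *spoiled*. By (4) with $F_i=S\cup Y_i$, each block spoils $O(b^{0.9})$ items in expectation. So the whole phase spoils $O(\Theta b^{-0.1})$ items in expectation.

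*Exceptional items.* Suppose the algorithm fails, and let $B$ be the union of the incomplete batch. For each $i$, choose a smallest $X'_i\subseteq O^*$ whose complement in $O^*$ is independent modulo $Z_i\cup B$. By Lemma 3.4,
$$|X'_i|\le r_i(Z_i\cup B)=O(\Theta b^{-0.2}).$$
Call an item $v=(e,\sigma_e)\in O^*$ *exceptional* if at least one of the following holds:

1. it is spoiled;
2. it lies in more than $b^{0.1}$ of the sets $X_i$;
3. it lies in more than $b^{0.85}$ of the sets $X'_i$;
4. $e$ is outside the current $U$ and its current weight is $w_e<\lambda\theta_v$.

By counting, there are $O(\Theta b^{-0.1})$ items of the second kind and $O(\Theta b^{-0.05})$ of the third. By (1), an item of the fourth kind has lost weight at least $\varepsilon\lambda$. By Lemma 3.2(b), the total loss is at most $8\lambda\Theta/b$, so there are $O(\Theta/b)$ such items. Altogether, the expected number of exceptional items is $O(\Theta b^{-0.05})$.

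Let $J$ be any set of at most $T$ non-exceptional items of $O^*$ that is independent modulo $S$ in every matroid. By Lemma 3.2(a), all its nonempty subsets satisfy (B1). They also satisfy (B2), because $Tb^{0.85}\le b^{0.9}$. No eligible set exists, so Lemma 3.7 implies
$$J\cap Q_0=\emptyset,\qquad\text{and}\qquad J\not\subseteq Q_a\ \text{ for all }a\text{ if }|J|=T.\tag{5}$$
By Step 6, no item of $\Omega$ is spanned by $S$ in any matroid. Applying (5) to singletons shows that every item of $O^*\cap Q_0$ is exceptional.

*Counting within groups.* Call $v$ *late for* a group $G\ni v$ if, for some $i$, it entered $X_i$ when $G$ was already $i$-full. An unspoiled item was outside $Y_i$ when it entered $X_i$. So the late pairs $(v,G)$ with $v$ unspoiled have total group weight at most
$$b^{0.9}\sum_i|X_i|\le4\Theta b^{0.9}.$$

Fix a group $G$ of $a$. Let $G'$ consist of the items of $G\cap Q_a$ that are neither exceptional nor late for $G$. Then $|G'\cap X_i|\le\sqrt b+T$ for every $i$. We claim that $|G'|\le b^{0.7}$.

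For each $i$ and each $v\in G'\cap X_i$, draw arcs from $v$ to the other items of $G'\cap X_i$. If $(O^*\setminus X_i)+v$ is dependent modulo $S$, it contains a unique circuit of $\mathcal M_i/S$. This circuit is not $\{v\}$, since $v\in\Omega$. Draw one more arc from $v$ to another item of this circuit.

All out-degrees are $O(b^{0.6})$. So if $|G'|>b^{0.7}$ and $b$ is large, some $T$-subset $J\subseteq G'$ spans no arc. For each $i$, this set contains at most one item of $X_i$ and does not contain that item's circuit. Hence $J$ is independent modulo $S$ in every matroid, contradicting (5).

Summing the contributions of exceptional items, late pairs and the sets $G'$ gives
$$\ell(O^*)\le3\cdot\#\{\text{exceptional items}\}+\frac{4\Theta b^{0.9}+3\Theta b^{0.7}}b.$$
Taking expectations completes the proof. $\square$

*Proof of Lemma 3.3.* Let $\mathcal K$ be the set of vectors in all $b$ matroid polytopes with $\theta\cdot x=\Theta$. Give up if it is empty. Otherwise run online gradient descent on $\mathcal K$ for $R=(20|V|/\gamma)^2$ rounds.

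In round $\tau$, round the current point $x^\tau$ down to multiples of $1/|V|$. This loses at most $W^2\le\varepsilon\Theta$ in $\theta\cdot x$. Run Algorithm 1 on the rounded point. Stop if it succeeds, and otherwise use the returned vector $\ell^\tau$ as the linear loss.

Zinkevich's theorem [21] states that on a convex set of diameter $\Delta$, against any linear losses of norm at most $L$, the regret is at most $(\Delta^2/2+L^2)\sqrt R$. Here $\Delta^2\le|V|$ and $L^2\le9|V|$. Computing projections inside $\mathcal K$ to inverse-polynomial accuracy therefore keeps the regret below $10|V|\sqrt R$.

Under the hypothesis of the lemma, $\mathbf 1_{O^*}\in\mathcal K$. If every round fails, Lemma 3.6 gives
$$\sum_\tau\ell^\tau(O^*)\ge R\gamma\Theta-10|V|\sqrt R\ge R\gamma\Theta/2.$$
By Lemma 3.8 and Markov's inequality, this has probability $O(b^{-0.05})$, which is at most $1/2$ for large $b$. $\square$

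### 3.4 Proof of Theorem 3.1

Let $\Gamma=f(o)-f(0)$, and let $w^0_e$ be the weights at the empty state. They sum to $\Gamma$, and they are nonnegative by (F1) and the optimality of $o$. Let $M$ be the largest gain of a feasible singleton, so that $w_e^0\le M\le\Gamma$. If $M=0$, the empty labeling is optimal.

Put $W=\varepsilon^{-2/\varepsilon}$ and $P=4/\varepsilon+1$. For a shift $r\in\{0,\dots,P-1\}$ and $h\ge0$, let $\lambda_h=M\varepsilon^{r+Ph}$. *Window* $h$ is the interval $(\lambda_h\varepsilon^{-2},\lambda_hW^2]$. Note that $\lambda_{h+1}W^2=\varepsilon\lambda_h$.

The algorithm tries every shift. Starting from the empty state, it processes $h=0,1,\dots$ while $\lambda_hW^2\ge\varepsilon M/n$. For each $h$ it applies Lemma 3.3 with $\lambda=\lambda_h$ and every $\Theta\le nW^2$, repeating each call $O(\log(n/\eta))$ times. It keeps the extension of largest gain $g_h$, or no extension if all calls give up. Finally, it returns the best result over all shifts.

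Each positive weight lies outside all windows for at most three shifts. So for some shift, the processed windows contain weight at least $(1-3/P-\varepsilon)\Gamma\ge(1-2\varepsilon)\Gamma$. Fix this shift and let $g=\sum_hg_h$. We may assume $g<4\Gamma/b$.

Let $U_h$ be the set in the state before window $h$, and let $O_h$ consist of the elements of $O$ with $w_e^0$ in that window. We prune $O_h$ twice.

First, delete at most $b|U_h|$ elements so that the rest is independent modulo $U_h$ in every matroid. Since $|U_h|\le\sum_{j<h}g_j/\lambda_j$, the total weight deleted is at most
$$b\sum_j\frac{g_j}{\lambda_j}\sum_{h>j}\lambda_hW^2\le2\varepsilon bg\le8\varepsilon\Gamma.$$
Second, delete the elements whose current weight is below $(1-\varepsilon)w_e^0$. By Lemma 3.2(b), their initial weights total at most $2g/\varepsilon\le\varepsilon\Gamma$ over all windows, for large $b$.

The remaining sets $O_h'$ have total initial weight at least $(1-11\varepsilon)\Gamma$. For $e\in O'_h$, put
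$$\sigma_e=\Big\lfloor(1-\varepsilon)\sqrt{w_e^0/\lambda_h}\Big\rfloor\in[W].$$
Then (1) holds for one of the values of $\Theta$ that we try, unless $O_h'$ is empty. Moreover, $\lambda_h\sigma_e^2\ge(1-4\varepsilon)w^0_e$. With probability at least $1-\eta$, Lemma 3.3 therefore gives
$$g\ge(4-100\varepsilon)(1-4\varepsilon)(1-11\varepsilon)\frac\Gamma b\ge(4-160\varepsilon)\frac\Gamma b.$$
As $f(0)\ge0$, the output has value at least $(4-160\varepsilon)\mathrm{OPT}/b$.

If there are knapsacks, apply Lemma 2.1 with $\xi=\varepsilon/(5d)$ and then Lemma 2.2. This gives polynomially many instances with $b+1$ matroids and no knapsacks. One of them has optimum at least $(1-\varepsilon)\mathrm{OPT}$. Solving all of them gives the ratio $(1-\varepsilon)(4-160\varepsilon)/(b+1)$. Rescaling $\varepsilon$ proves the theorem, with $b_0$ independent of $k$ and $d$. $\square$

## 4 Results for any number of matroids

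Let $\kappa=b+1$ if $f$ is monotone, and $\kappa=\frac12\big(b+1+\sqrt{b^2+6b+1}\big)$ otherwise. In the second case, $\zeta=\kappa-b-1$ lies in $(0,1)$ and satisfies $(b+\zeta)(1+\zeta)=2b$.

**Theorem 4.1 (Main theorem II).** *For fixed $b\ge1$, $d$ and $\varepsilon>0$, a randomized polynomial-time algorithm returns a feasible labeling of expected value at least $(1/\kappa-\varepsilon)\mathrm{OPT}$.*

Again let $1/\varepsilon\ge100$ be an integer. Take $\xi$ sufficiently small in terms of $b,d,\varepsilon$. We run Algorithm 2 on every instance from Lemma 2.1 and return the best result. Set
$$p=\frac1{\lceil\max(n,1/\xi)\rceil},\qquad\alpha=\frac pb,\qquad R=\frac1{\varepsilon\alpha},\qquad\beta_\tau=(1-p)^\tau+\varepsilon^2.$$

**Algorithm 2.** Start with $s=0$. For $\tau=0,\dots,R-1$, stopping early if some knapsack has load above $1-\xi$, do the following.

1. For each unchosen $e$, let $g_e\ge0$ be its largest marginal gain over the labels. If $f$ is non-monotone, let $g'_e$ be the second largest.
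2. Maximize $\sum_eg_ex_e$ over the vectors $x$ that lie in the polytopes of all $\mathcal M_i/\mathrm{supp}(s)$ and satisfy $c_j\cdot x\le\beta_\tau$ for all $j$. Let $L_\tau$ be the optimum.
3. Choose at most one element, taking $e$ with probability $(1-2\varepsilon)\alpha x_e$.
4. Give $e$ its best label if $f$ is monotone or $g'_e\le\zeta g_e$. Otherwise choose uniformly between its two best labels.

The labeling stays feasible, and its value never decreases.

*Proof of Theorem 4.1.* Consider the instance containing the good solution of Lemma 2.1. Call that solution $o$, and its support $O_0$.

*The label rule.* Let $\bar g_e$ be the expected gain in Step 4. We define $h_e\ge0$ so that applying the same random label at any extension of $s$ loses at most $h_e$ in expectation.

* If $f$ is monotone, take $h_e=0$.
* If $f$ is non-monotone and the best label is used, (F2) and (F1) allow $h_e=\zeta g_e$.
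* If two labels are mixed, (F2) allows $h_e=0$. In this case $\bar g_e\ge(1+\zeta)g_e/2=bg_e/(b+\zeta)$.

In all cases,
$$bg_e+h_e\le(\kappa-1)\bar g_e.\tag{6}$$

*The surviving optimum.* We maintain $O_\tau\subseteq O_0$, independent modulo the current support in every matroid. We use Brualdi's exchange theorem [17]: for bases $I,I'$ there is a bijection $\pi:I\to I'$, fixing $I\cap I'$, such that $I'-\pi(e)+e$ is a base for every $e\in I$.

In each contracted matroid, write $x$ as a convex combination of independent sets. Extend these sets and $O_\tau$ to bases. When $e$ is chosen, sample one of the sets containing $e$ in proportion to its coefficient, and delete $\pi(e)$ from $O_\tau$ if it is present. This maintains the invariant. It deletes at most $b$ elements, each with probability at most $b\alpha=p$. Add independent random deletions so that every element of $O_\tau$ is deleted with conditional probability exactly $p$.

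Let $\tau^*$ be the first time at which some load exceeds $1-\xi$ or some $c_j(O_\tau)$ exceeds $\beta_\tau$. We show that $\Pr[\tau^*<R]\le\varepsilon$.

The conditional means of the increments of one load sum to at most
$$(1-2\varepsilon)\alpha\sum_\tau\beta_\tau\le(1-2\varepsilon)(1/b+\varepsilon)\le1-\varepsilon,$$
and their conditional variances sum to at most $\xi$. Next, $c_j(O_\tau)/(1-p)^\tau$ is a martingale starting at a value at most $1$. The cost deleted in one step has second moment at most $(2b+4)\xi p$. Since $Rp=b/\varepsilon$, the total variance of this martingale is $O_{b,\varepsilon}(\xi)$. For small $\xi$, Kolmogorov's inequality and a union bound give the claim.

*The comparison.* Let $s_\tau$ be the labeling at time $\tau$. Put $u_\tau=s_\tau+o|_{O_\tau}$ and $\Delta_\tau=f(u_\tau)-f(s_\tau)$. By (F1), $\Delta_\tau\le\mathrm{OPT}$. For $\tau<\tau^*$, the set $O_\tau$ is feasible in Step 2, so
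$$\Delta_\tau\le\sum_{e\in O_\tau}g_e\le L_\tau.$$
The deletions cost at most $pL_\tau$ in expectation. Conditionally on the past, (6) gives
$$\mathbb E[f(u_\tau)-f(u_{\tau+1})]\le\alpha\sum_ex_e(bg_e+h_e)\le\frac{\kappa-1}{1-2\varepsilon}\,\mathbb E[f(s_{\tau+1})-f(s_\tau)].\tag{7}$$

The middle term is at least $\alpha bL_\tau$, and $\kappa-1\le2b$. So the expected gain of this step is at least $\alpha L_\tau/3$. The total gain is at most $\mathrm{OPT}$ and $R\alpha=1/\varepsilon$. Hence some fixed $\tau<R$ satisfies
$$\mathbb E\big[\Delta_\tau\mathbf 1[\tau<\tau^*]\big]\le3\varepsilon\,\mathrm{OPT}.$$
It follows that $\mathbb E\,\Delta_{\min(\tau,\tau^*)}\le4\varepsilon\,\mathrm{OPT}$. Summing (7) up to time $\min(\tau,\tau^*)$ yields
$$f(o)-4\varepsilon\,\mathrm{OPT}\le\frac\kappa{1-2\varepsilon}\,\mathbb E f(\text{output}).$$
Since $f(o)\ge(1-5d\xi)\mathrm{OPT}$, rescaling $\varepsilon$ proves the theorem. $\square$

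## 5 Conclusions and future works

For $k$-submodular maximization under $b$ matroids and $O(1)$ knapsacks, the optimal ratio is $(4\pm o(1))/b$ unless NP = RP. This holds for monotone objectives with any $k$ and for non-monotone objectives with any $k\ge2$.

The result is asymptotic in $b$, and both $b_0(\varepsilon)$ and the exponent of the running time are very large. We do not determine the exact ratio for a fixed $b\ge2$. For two matroids and monotone objectives, for example, Theorem 4.1 gives $1/3-\varepsilon$, and we do not know whether $1/2$ is attainable. We also leave open whether Algorithm 1 can be derandomized.

## A Proofs of Lemmas 2.1 and 2.2: removing the knapsacks

*Proof of Lemma 2.1.* Enumerate every feasible labeling $a$ whose support $A$ has size at most $\lceil\xi^{-2}\rceil$. Use the objective $f(a+\cdot)$, contract $A$ in the matroids, and let $B_j$ be the remaining budgets. Delete every element with $c_j(e)>\xi B_j$ for some $j$. Drop the constraints with $B_j=0$ and normalize the others.

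Order an optimal solution greedily by marginal gain, using its own labels. By (F1) and optimality, these marginals are nonincreasing and nonnegative. Let $a$ consist of the first $\lceil\xi^{-2}\rceil$ elements, or all of them if there are fewer. Every later marginal is at most $\xi^2\mathrm{OPT}$. By (F1), removing later elements loses at most the sum of their marginals.

Each knapsack causes at most $1/\xi$ of these elements to be deleted, for a total loss of at most $d\xi\,\mathrm{OPT}$. Suppose the rest still uses more than $(1-\xi)B_j$. We can then form at least $1/(4\xi)$ disjoint groups, each of cost between $\xi B_j$ and $2\xi B_j$. Removing the group with the smallest sum of marginals creates the required slack and loses at most $4\xi\,\mathrm{OPT}$. Do this for each $j$. $\square$

*Proof of Lemma 2.2.* Let $\omega=1/\lceil(2d+3)/\xi\rceil$. Let $z(e)$ be the least integer power of two that is at least $\max(1/n,\max_jc_j(e))$. Round each $c_j(e)$ up to a multiple $\hat c_j(e)\le z(e)$ of $\omega z(e)$. The pairs $(z,\hat c)$ divide the elements into $h=O(\log n)$ types, which are the parts of our matroids.

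Enumerate all nonnegative integer vectors $(m_\tau)$, indexed by the types, with sum at most $(2d+3)h/\omega$. There are $2^{O(h)}$ of them, which is polynomial in $n$. Give type $\tau$ the capacity $u_\tau=\lfloor m_\tau\omega/(hz_\tau)\rfloor$. Keep the resulting matroid only if $\sum_\tau u_\tau\hat c_j(\tau)\le1$ for every $j$. Its independent sets then fit all knapsacks.

Suppose $A$ uses at most $1-\xi$ of each budget and has $n_\tau$ elements of type $\tau$. Then $z(A)\le2d+2$, so the vector $m_\tau=\lceil n_\tau z_\tau h/\omega\rceil$ is enumerated. It gives $u_\tau\ge n_\tau$ and $(u_\tau-n_\tau)z_\tau\le\omega/h$. Therefore
$$\sum_\tau u_\tau\hat c_j(\tau)\le c_j(A)+\omega(2d+2)+\omega\le1.$$
This matroid is kept, and $A$ is independent in it. $\square$

## B Hardness for the intersection of $b$ matroids

Hu et al. [4] prove the following. For every fixed $\varepsilon\in(0,1)$ and every sufficiently large fixed $b$, unless NP = RP, no randomized polynomial-time algorithm approximates unit-weight $b$-dimensional matching within a factor $(1-\varepsilon)b/4$ with probability at least $2/3$.

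**Theorem B.1.** *Fix $k\ge1$ and $\varepsilon>0$, and let $b$ be sufficiently large. Unless NP = RP, no randomized polynomial-time algorithm achieves the ratio $(4+\varepsilon)/b$ with probability at least $2/3$. This holds even for monotone objectives, partition matroids and no knapsacks.*

*Proof.* The matchings of a $b$-partite hypergraph are the common independent sets of $b$ partition matroids. The function $f(s)=|\mathrm{supp}(s)|$ is monotone, and checking each coordinate shows that it is $k$-submodular. Such an algorithm would therefore approximate $b$-dimensional matching within the factor $b/(4+\varepsilon)$, contradicting [4]. $\square$
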